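\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{float}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}
\title{Short proofs for the value distributions\\ of perfect nonlinear functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give simpler proofs of the two central results of K\"olsch and Polujan on the preimage set sizes of perfect nonlinear functions. Their sharp bounds for arbitrary finite groups, together with the cases of equality, are read off from one sum of squares. Their classification of the value distributions of vectorial Boolean bent functions with at most four output bits is obtained from one inequality on hyperplanes, without solving Diophantine equations or excluding spurious solutions. An explicit construction replaces their computer searches and shows that every listed distribution occurs in every admissible input dimension, as they conjectured.\\[1mm]

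\noindent\textbf{Keywords:} Perfect nonlinear function, bent function, preimage set, value distribution, Walsh transform.
\end{abstract}

\section{Introduction}

Consider nontrivial finite groups $G$ and $H$, written additively but not necessarily abelian. A function $F\colon G\to H$ is \textit{perfect nonlinear} if, for each $a\neq0$, the derivative $x\mapsto F(x+a)-F(x)$ is \textit{balanced}, that is, takes every value exactly $|G|/|H|$ times. The \textit{value distribution} of $F$ is the multiset of the numbers $|F^{-1}(\beta)|$, $\beta\in H$. This paper is about the restrictions that perfect nonlinearity places on this multiset.

\subsection{Preliminaries}

We write $\langle\cdot,\cdot\rangle$ for the standard scalar product over $\F_2$. On $\F_{2^t}\times\F_{2^t}$ we use $\langle(u,v),(x,y)\rangle=\Tr(ux+vy)$ instead, where $\Tr$ is the absolute trace. A \textit{hyperplane} of $\F_2^m$ is a subspace $a^\perp=\{b\colon\langle a,b\rangle=0\}$ with $a\ne0$. The \textit{Walsh transform} of $F\colon\F_2^n\to\F_2^m$ is
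\[
W_F(b,u)=\sum_{x\in\F_2^n}(-1)^{\langle b,F(x)\rangle+\langle u,x\rangle},
\]
and $F$ is \textit{bent} if $W_F(b,u)=\pm2^{n/2}$ for all $b\neq0$ and all $u$. For these groups, bentness is the same as perfect nonlinearity, and it forces $n$ to be even and $m\le n/2$, see~\cite{NybergS}.

\subsection{The known results and their proofs}

The value distributions of bent functions with a single output go back to Dillon~\cite{Dillon} and Nyberg~\cite{NybergC}. K\"olsch and Polujan~\cite{KP} treated general perfect nonlinear functions. We prove both the theorem on which their framework rests and the classification to which it leads. Statement numbers refer to the arXiv versions.

\begin{itemize}
\item \textit{The general bounds}~\cite[Theorem 2.4]{KP}. Every preimage set size differs from $|G|/|H|$ by at most $\sqrt{|G|}\,(1-1/|H|)$, and equality determines the whole distribution. The proof starts from the second moment of the sizes, which is found in Carlet and Ding~\cite{CD}. It centers the sizes at their mean, applies the Cauchy--Schwarz inequality to all but one of them, solves a quadratic inequality, and then uses the equality condition of Cauchy--Schwarz. The sequel~\cite[Theorem 3.3]{KP2} uses the same method. Related bounds for zero-difference balanced functions are given in~\cite{WZ}. For elementary abelian $2$-groups, the inequality also follows quickly by Fourier inversion; compare Nagy's derivation~\cite{Nagy} of a bound of Carlet, Ding and Yuan~\cite{CDY}.

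\item \textit{The classification}~\cite[Theorems 5.3, 5.5 and 5.7]{KP}. A bent function $\F_2^n\to\F_2^m$ has one of $2$, $4$ or $14$ value distributions for $m=2,3,4$, respectively. For $m=4$, the proof establishes divisibility and parity conditions, lists the fourteen solutions (up to symmetry) of a Diophantine system, and eliminates seven of them in a case analysis. The existence of the non-extremal distributions is checked by computer for $(n,m)=(6,3)$ and $(8,4)$, and conjectured for larger $n$. We are not aware of another proof of the classification.
\end{itemize}

In Section~\ref{sec:bounds}, we prove the general bounds (Theorem~\ref{thm:bounds}). The known proof is already short, and the gain is that a different center makes the Cauchy--Schwarz inequality and its equality condition unnecessary. In Section~\ref{sec:walsh}, we show that the signs of the Walsh coefficients $W_F(b,0)$ of a bent function can be prescribed freely, which describes the value distributions for all $m\le n/2$ (Theorem~\ref{thm:signs}). In Section~\ref{sec:small}, we deduce the classification (Theorem~\ref{thm:small}) by an argument that produces only distributions which actually occur. Section~\ref{sec:conclusion} contains two open problems. No result of~\cite{KP} is used in the proofs.

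\section{Bounds on preimage set sizes}\label{sec:bounds}

In an extremal distribution, all sizes but one are equal to a number $c$. The idea of the following proof is to measure deviations from $c$ instead of from the mean.

\begin{theorem}[{\cite[Theorem 2.4]{KP}}]\label{thm:bounds}
Let $F\colon G\to H$ be perfect nonlinear, and put $N=|G|$, $h=|H|$ and $X_\beta=|F^{-1}(\beta)|$. Then, for every $\alpha\in H$,
\begin{equation}\label{eq:bounds}
\frac{N+\sqrt N}{h}-\sqrt N\;\le\; X_\alpha\;\le\;\frac{N-\sqrt N}{h}+\sqrt N .
\end{equation}
\begin{enumerate}
\item If $X_\alpha$ attains the lower bound, then $X_\beta=(N+\sqrt N)/h$ for all $\beta\ne\alpha$.
\item If $X_\alpha$ attains the upper bound, then $X_\beta=(N-\sqrt N)/h$ for all $\beta\ne\alpha$.
\end{enumerate}
In both cases, $N$ is a square and $h$ divides $\sqrt N$.
\end{theorem}

\begin{proof}
We have $\sum_\beta X_\beta=N$, and counting the pairs $(x,a)$ with $F(x+a)=F(x)$ gives $\sum_\beta X_\beta^2=N+(N-1)N/h$. Let $s=\pm\sqrt N$ and $c=(N-s)/h$. Then $c(2N-hc)=(N-s)(N+s)/h=(N-1)N/h$, so
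\begin{equation}\label{eq:squares}
\sum_{\beta\in H}(X_\beta-c)^2=\sum_{\beta\in H}X_\beta^2-c(2N-hc)=s^2 .
\end{equation}
Hence $|X_\alpha-c|\le|s|$, and the two choices of $s$ give the two bounds $c+s$ in~\eqref{eq:bounds}. If $X_\alpha=c+s$, then all other terms in~\eqref{eq:squares} vanish, so $X_\beta=c$ for $\beta\ne\alpha$. In this case $s/h=N/h-X_\beta$ is an integer, because $N/h$ counts the zeros of a derivative.
\end{proof}

\begin{remark}
\emph{1.} Only the last sentence of the proof needs $G$ and $H$ to be nontrivial. This assumption is implicit in~\cite{KP}, as the final claim of the theorem fails without it.\\
\emph{2.} Given the two moments, \eqref{eq:bounds} is an instance of the Laguerre--Samuelson inequality~\cite{Samuelson}. For certain bent functions on elementary abelian groups, a rescaled form of~\eqref{eq:squares} occurs in~\cite[Theorems 5.1 and 5.2]{KP}. There it serves as a Diophantine condition and is not used to prove the bounds.
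\end{remark}

Following~\cite{KP}, a function attaining the upper or the lower bound is called \textit{almost balanced of type} $(+)$ or $(-)$, respectively. The two classical quadratic forms in two variables suffice to show that both bounds are sharp.

\begin{proposition}[{\cite[Theorem 3.12]{KP}}]\label{prop:sharp}
For every prime $p$, every even $n$ and $1\le m\le n/2$, there are almost balanced perfect nonlinear functions $\F_p^n\to\F_p^m$ of both types.
\end{proposition}

\begin{proof}
Put $q=p^{n/2}$. Consider the $\F_q$-valued functions $Q_+(x,y)=xy$ on $\F_q^2$ and $Q_-(z)=z^{q+1}$ on $\F_{q^2}$, and let $L\colon\F_q\to\F_p^m$ be linear and surjective. In nonzero directions, the derivatives $vx+uy+uv$ and $w^qz+wz^q+w^{q+1}$ are nonconstant $\F_q$-affine maps to $\F_q$, hence balanced. So $L\circ Q_\pm$ is perfect nonlinear. Since $Q_\pm$ takes every nonzero value $q\mp1$ times, $L\circ Q_\pm$ takes every nonzero value $c=q(q\mp1)/p^m$ times. It therefore has $q^2-(p^m-1)c=c\pm q$ zeros.
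\end{proof}

\section{Value distributions and the signs of the Walsh transform}\label{sec:walsh}

In this section, we translate the classification problem for bent functions $\F_2^n\to\F_2^m$ into a problem that does not involve $n$.

\begin{definition}
A \textit{sign pattern} is a map $\sigma\colon\F_2^m\setminus\{0\}\to\{\pm1\}$. Its \textit{spectrum} is the multiset of the $2^m$ numbers
\[
S_\sigma(a)=\sum_{b\neq0}\sigma(b)(-1)^{\langle a,b\rangle},\qquad a\in\F_2^m .
\]
The sign pattern of a bent function $F\colon\F_2^n\to\F_2^m$ is $\sigma(b)=2^{-n/2}W_F(b,0)$.
\end{definition}

The first part of the next statement is the usual Fourier inversion, as in~\cite{NybergS} and~\cite[Theorem 4.8]{KP}. The second part uses a vectorial Maiorana--McFarland function~\cite{McFarland,NybergS}, with a linear term added so that different coefficients $W_F(b,0)$ depend on different values of the free function $\rho$.

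\begin{theorem}\label{thm:signs}
Let $n$ be even and $1\le m\le n/2$.
\begin{enumerate}
\item A bent function $F\colon\F_2^n\to\F_2^m$ with sign pattern $\sigma$ satisfies
\[
|F^{-1}(a)|=2^{n-m}+2^{n/2-m}S_\sigma(a)\quad\mbox{for all }a\in\F_2^m .
\]
\item Every sign pattern belongs to some bent function $F\colon\F_2^n\to\F_2^m$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1.} Orthogonality of characters gives $2^m|F^{-1}(a)|=\sum_b(-1)^{\langle a,b\rangle}W_F(b,0)$, and the term with $b=0$ is $2^n$.

\noindent\emph{2.} Let $E=\F_{2^{n/2}}$, and identify $\F_2^m$, keeping its scalar product, with an $\F_2$-subspace of $E$. Given $\sigma$, choose $\rho\colon E\to\F_2^m$ such that $(-1)^{\langle b,\rho(b)\rangle}=\sigma(b)$ for each nonzero $b\in\F_2^m$. Define $F\colon E\times E\to\F_2^m$ by
\[
\langle b,F(x,y)\rangle=\Tr\bigl(x(by+b^2)\bigr)+\langle b,\rho(y)\rangle\quad\mbox{for all }b\in\F_2^m .
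\]
This is possible because the right-hand side is $\F_2$-linear in $b$. Let $b\ne0$. In $W_F(b,(u,v))$, the sum over $x$ vanishes unless $by+b^2+u=0$. Thus only $y_0=b+u/b$ contributes, and
\[
W_F(b,(u,v))=2^{n/2}(-1)^{\langle b,\rho(y_0)\rangle+\Tr(vy_0)} .
\]
So $F$ is bent, and $u=v=0$ gives $W_F(b,0)=2^{n/2}\sigma(b)$.
\end{proof}

\section{Value distributions of bent functions with at most four output bits}\label{sec:small}

It remains to find the spectra for $m\le4$. We first make the set $K=\sigma^{-1}(-1)$ as small as the symmetries of the problem allow. This is the standard choice of a coset leader, here for the punctured first-order Reed--Muller code; see~\cite{BW,CF} for the cosets and coset leaders of the unpunctured code. A \textit{circuit} is a set of $k$ vectors of rank $k-1$ with sum zero. In a multiset, $t^{[r]}$ stands for $r$ copies of $t$.

\begin{theorem}\label{thm:small}
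Let $1\le m\le4$, and let $n\ge2m$ be even. The value distributions of bent functions $\F_2^n\to\F_2^m$ are exactly the multisets
\[
\{*\;2^{n-m}+\varepsilon\,2^{n/2-m}\,t\;\colon\;t\in D\;*\},
\]
where $\varepsilon\in\{\pm1\}$ and $D$ is a spectrum listed for $m$ in Table~\ref{tab:spectra}. Their number is $1,2,4,14$ for $m=1,2,3,4$, respectively.
\end{theorem}

\begin{table}[H]
\centering
\caption{The spectra for $m\le4$, up to sign}\label{tab:spectra}
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|c|l}
$m$ & $K$ & $|K|$ & Spectrum $D$\\ \hline
1 & independent & 0 & $1,\ -1$\\ \hline
2 & independent & 0 & $3,\ (-1)^{[3]}$\\ \hline
3 & independent & 0 & $7,\ (-1)^{[7]}$\\
  & independent & 1 & $5,\ 1^{[4]},\ (-3)^{[3]}$\\ \hline
4 & independent & 0 & $15,\ (-1)^{[15]}$\\
  & independent & 1 & $13,\ 1^{[8]},\ (-3)^{[7]}$\\
  & independent & 2 & $11,\ 3^{[4]},\ (-1)^{[8]},\ (-5)^{[3]}$\\
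  & independent & 3 & $9,\ 5^{[2]},\ 1^{[6]},\ (-3)^{[6]},\ -7$\\
  & independent & 4 & $7^{[2]},\ 3^{[4]},\ (-1)^{[6]},\ (-5)^{[4]}$\\
  & circuit & 3 & $9,\ 1^{[12]},\ (-7)^{[3]}$\\
  & circuit & 5 & $5^{[6]},\ (-3)^{[10]}$
\end{tabular}
\end{table}

\begin{proof}
By Theorem~\ref{thm:signs}, we have to show that the spectra of sign patterns are exactly the multisets $\pm D$. For a sign pattern $\sigma$, put $K=\sigma^{-1}(-1)$, $k=|K|$ and $j(a)=|K\cap a^\perp|$. Since $\sum_{b\in K}(-1)^{\langle a,b\rangle}=2j(a)-k$, we have
\begin{equation}\label{eq:S}
S_\sigma(0)=2^m-1-2k,\qquad S_\sigma(a)=2k-1-4j(a)\quad\mbox{for }a\ne0 .
\end{equation}
Multiplying $\sigma(b)$ by $(-1)^{\langle u,b\rangle}$ translates the argument of $S_\sigma$ by $u$, and negating $\sigma$ negates $S_\sigma$. We may therefore assume that $S_\sigma(0)\ge|S_\sigma(a)|$ for all $a$. Adding the two formulas in~\eqref{eq:S} then gives $0\le2^m-2-4j(a)$, that is,
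\begin{equation}\label{eq:hyperplane}
\mbox{every hyperplane contains fewer than $2^{m-2}$ elements of $K$.}
\end{equation}

For $m=1$, the normalization says that $k=0$. Any $m-1$ vectors lie in a hyperplane, so~\eqref{eq:hyperplane} gives $k=0$ for $m=2$ and $k\le1$ for $m=3$. For $m=4$, it says that any four elements of $K$ form a basis. If $k\le4$, then $K$ is thus independent or of the form $\{x,y,x+y\}$. If $k\ge5$, fix a basis in $K$. A further element of $K$ does not lie in the span of any three basis vectors, so it is the sum of all four, and $K$ is a circuit of size $5$. Hence $K$ is one of the sets in Table~\ref{tab:spectra}.

Conversely, all these sets exist, and we compute their spectra. The number $j(a)$ counts the zeros of the word $(\langle a,b\rangle)_{b\in K}$. As $a$ runs over $\F_2^m$, this word is uniformly distributed on $\F_2^k$ if $K$ is independent, and on the words of even weight if $K$ is a circuit. So $j(a)=j$ has $2^{m-k}\binom kj$ solutions for independent $K$. For a circuit of odd size, it has $2^{m-k+1}\binom kj$ solutions if $j$ is odd and none otherwise. Substituting into~\eqref{eq:S}, where $a=0$ is one of the solutions for $j=k$, gives the last column of the table.

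Finally, for $m\ge2$ the largest absolute value in each $D$ occurs only with positive sign, so the multisets $\pm D$ are pairwise distinct.
\end{proof}

\begin{remark}
\emph{1.} In~\cite{KP}, the entries of a spectrum are written as $2T_i-1$, so a change of $\varepsilon$ is the symmetry $T_i\mapsto1-T_i$. Up to this symmetry, the seven rows for $m=4$ are, from top to bottom, items $7,1,6,2,5,3,4$ of~\cite[Theorem 5.7]{KP}. The rows with $K=\emptyset$ give the almost balanced functions.\\
\emph{2.} The existence part of Theorem~\ref{thm:small} contains the computer-assisted result~\cite[Proposition 5.8]{KP}. It also confirms the conjectures in~\cite[Remarks 5.6 and 5.9]{KP} that, for $m=3,4$ and each even $n\ge2m$, every listed distribution belongs to some bent function.
\end{remark}

\section{Conclusion and open problems}\label{sec:conclusion}

We derived the general bounds of K\"olsch and Polujan from Equation~\eqref{eq:squares}, and their classification from Condition~\eqref{eq:hyperplane}. Theorem~\ref{thm:signs} shows in addition that, for each $m$, the value distributions of bent functions $\F_2^n\to\F_2^m$ are the same for all even $n\ge2m$, up to an explicit affine rescaling. Our arguments leave the following questions open.
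\begin{enumerate}
\item The function $\rho$ in the proof of Theorem~\ref{thm:signs} varies with the sign pattern. For $m\le4$, can all distributions be reached from an arbitrary fixed bent function by adding linear maps? For the two extremal distributions, this is asked in~\cite[Section 7]{KP}.
\item For odd $p$, which families $(W_F(b,0))_{b\ne0}$ of $p$-ary Walsh coefficients arise from perfect nonlinear functions $\F_p^n\to\F_p^m$? An answer would give an analogue of Theorem~\ref{thm:signs}.
\end{enumerate}

\end{document}
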